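\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[inline]{enumitem}
\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathsf I}
\newcommand{\XX}{\mathsf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\me}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

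\title{Monotone Routing and Scheduling without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajek (1984) showed that the optimal way to route jobs to two unequal exponential servers is given by a monotone switching curve. We remove the exponential assumption. A switching curve is optimal for general service time distributions when workloads are observed, and for distributions with increasing failure rate when queue lengths and elapsed service times are observed. Both results follow from a theorem on dynamic programs with two actions and any number of state variables, whose value functions need not be convex. The theorem also yields a switching curve for the collaborative N-network with arrivals and arbitrary service rates. We treat discounted and average cost.
\end{abstract}

\maketitle

\section{Introduction}

Switching curves are a basic form of optimal policy in the control of queues. The model result is due to \citet{hajek1984}. If jobs must be routed to one of two exponential servers with different speeds, then the states in which each server should be chosen are separated by a monotone curve. The same is true when a server with a fixed rate must be allocated to one of two queues. The argument has since grown into a general theory; see \citet{weberstidham1987}, \citet{veatchwein1992} and \citet{koole2006}.

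This theory leaves out some of the simplest models. One is routing to two unequal servers whose service times are not exponential. Another is the N-network, in which a flexible server works at different rates on two queues. The reason is that the theory proves monotonicity of the policy by showing that value iteration preserves multimodularity, a discrete form of convexity. When the two actions move the state by unequal or random amounts, this property fails. Hajek himself noted that modest extensions of his network have nonconvex value functions.

Work on such models has mostly proceeded by (a) assuming that the servers are identical, (b) removing the arrivals, or (c) passing to a heavy traffic limit. Examples of the first kind are \citet{winston1977}, \citet{weber1978}, \citet{foss1980} and \citet{daley1987}. The second is the setting of \citet{ahn2004}, and the third that of \citet{harrison1998} and \citet{bell2001}. These approaches leave open the shape of the exactly optimal policy in an asymmetric system with arrivals.

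We settle this question for both models. Jobs arriving at two unequal servers should be routed by a monotone switching curve, for general service time distributions if workloads are observed (Theorem~\ref{t:work}), and for all distributions with increasing failure rate if queue lengths and elapsed service times are observed (Theorem~\ref{t:ifr}). In the N-network with collaborating servers, a monotone switching curve is optimal for all arrival and service rates (Theorem~\ref{t:n}).

The method is to study the advantage $\Delta$ of one action over the other. Let $P$ and $Q$ be the transition operators of the two actions. If the order in which the actions are taken is irrelevant, then the value function cancels from the equation for $\Delta$, and what remains is built from the map
\begin{equation}\label{eq:berry}
    \Delta \mapsto P\max\{\Delta,0\} + Q\min\{\Delta,0\}.
\end{equation}
This map preserves monotonicity whatever the step sizes are. In a queue the order of events does matter, because service offered to an empty buffer is lost. We show that the resulting correction terms are monotone as well, provided that the value function is increasing and submodular. These two properties, unlike convexity, survive value iteration.

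The approach has three useful features. It places no condition on step distributions beyond signs and moments. It allows any number of buffers, as long as the controller has two actions. Its hypotheses can be checked one buffer at a time.

The recursion \eqref{eq:berry} is due to \citet{berry1972}, who used it for the two-armed Bernoulli bandit, where the actions commute exactly and nothing else moves the state. Our technical contribution is to carry it over to systems with uncontrolled dynamics and reflecting boundaries. We identify a weak form of commutation that such systems satisfy, and a class of nonconvex functions that the Bellman operator then preserves. To our knowledge, the general result (Theorem~\ref{t:main}) and the three theorems above are new.

The closest results on routing are those of \citet{hajek1984}, for unequal exponential servers, and \citet{weber1978}, for identical servers with increasing failure rate. Theorem~\ref{t:ifr} covers both settings. \citet{whitt1986} shows that Weber's conclusion fails for general service times. When workloads are observed, the optimality of least-work routing for identical servers goes back to \citet{foss1980} and \citet{daley1987}, and deterministic service times are studied by \citet{aicardi1995}.

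For the N-network, \citet{ahn2004} characterize the optimal policy without arrivals, \citet{down2010} study a version with upgrades, and \citet{saghafian2016} give conditions under which a priority rule is optimal. Monotonicity of rate-weighted differences of the value function is used in the make-to-stock literature \citep{ha1997,devericourt2000}. Switching curves have also been obtained for the Markovian criss-cross network by \citet{chen1994}, and for the $2\times2$ input-queued switch with unit services and linear costs by \citet{lu2017}. We include these last two models as further illustrations.

Section~\ref{s:ex} presents the three main problems and the idea of the proof. Section~\ref{s:gen} contains the general theory, and Section~\ref{s:app} applies it. Section~\ref{s:ext} treats average cost and Markov environments. Section~\ref{s:conc} discusses the limits of the method. The longer proofs are collected in Section~\ref{s:proofs}. Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense, $u^+=\max\{u,0\}$ and $u^-=\max\{-u,0\}$.

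\section{Example Applications}\label{s:ex}

\subsection{Application 1: Routing by Workload}\label{ss:work}

Jobs arrive at a dispatcher with \textsc{iid} interarrival times distributed as $\tau$. Each job must be sent at once to one of two first-come first-served servers. Its service time at server $a$ is an independent draw of $S_a>0$, revealed after the job is dispatched. The dispatcher observes the workloads $x=(x_1,x_2)$, measured in units of time. Sending a job to server $a$ costs
\begin{equation*}
    r_a(x)\coloneqq g_a(x_a)\coloneqq \EE\,\ell_a(x_a+S_a),
\end{equation*}
where $\ell_a$ is a nonnegative, increasing and convex function of the response time. Costs are discounted by $\beta\in(0,1)$ per job. Let
\begin{gather*}
    Pw(x)=\EE\, w(x_1+S_1,x_2),\qquad Qw(x)=\EE\, w(x_1,x_2+S_2),\\
    Kv(y)=\EE\, v\bigl((y_1-\tau)^+,(y_2-\tau)^+\bigr).
\end{gather*}
The Bellman equation is
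\begin{equation*}
    v=\min\{r_1+Pw,\; r_2+Qw\},\qquad w=\beta Kv .
\end{equation*}
Convexity is lost at the first step of value iteration. With linear costs, the one-period value is $\min\{x_1+\EE S_1,\,x_2+\EE S_2\}$.

Now let $\Delta=(r_2+Qw)-(r_1+Pw)$ be the advantage of server~1. The value function has two expressions,
\begin{equation*}
    v=r_1+Pw-\Delta^- \quad\text{and}\quad v=r_2+Qw-\Delta^+ .
\end{equation*}
Apply $Q$ to the first and $P$ to the second. Since $PQ=QP$, $Qr_1=r_1$ and $Pr_2=r_2$, subtraction gives
\begin{equation*}
    Qv-Pv=-r+P\Delta^+-Q\Delta^-,\qquad r\coloneqq r_2-r_1 .
\end{equation*}
As $\Delta=r+\beta(Q-P)Kv$, it follows that
\begin{equation}\label{eq:exrec}
    \Delta=(r-\beta Kr)+\beta K(P\Delta^+-Q\Delta^-)
    +\beta(QK-KQ)v+\beta(KP-PK)v .
\end{equation}
We want $\Delta$ to be decreasing in $x_1$ and increasing in $x_2$. The first term has this property by convexity of the costs, and the second inherits it from $\Delta$. The last two terms arise only because a server can run out of work. We will see that they have the same property whenever $v$ is increasing and has increasing differences in $(x_1,x_2)$.

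\subsection{Application 2: Routing by Queue Length}\label{ss:ifr}

Keep the arrivals and servers of Section~\ref{ss:work}, but suppose that a service time is revealed only when the service ends. At server $i$ the dispatcher sees the number of jobs $n_i$ and the elapsed service time $\alpha_i$ of the job in service, with $\alpha_i=0$ if $n_i=0$. Cost accrues at rate $h_1(n_1)+h_2(n_2)$ and is discounted at rate $\rho>0$.

We assume that $S_i$ has an \emph{increasing failure rate} (IFR). That is, for each $t\geq 0$, the probability $\PP(S_i>\alpha+t\mid S_i>\alpha)$ is decreasing in $\alpha$ on the interval $[0,\omega_i)$ where $\PP(S_i>\alpha)>0$. Exponential, Erlang, uniform and deterministic distributions all qualify. Fix an increasing bijection $\psi_i\colon[0,\omega_i)\to[0,1)$ and encode the state of server $i$ by its \emph{backlog}
\begin{equation}\label{eq:backlog}
    x_i\coloneqq n_i-\psi_i(\alpha_i)\in\RR_+ .
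\end{equation}
A larger backlog means more jobs, or the same number of jobs and less elapsed service. Routing a job to server $i$ adds one to $x_i$, so the two actions commute as before.

\subsection{Application 3: The N-Network}\label{ss:n}

Two queues receive independent Poisson arrivals at rates $\lambda_1$ and $\lambda_2$. Services are exponential and preemptive. A dedicated server works on queue~1 at rate $\mu_0\geq0$. A flexible server works either on queue~1 at rate $\mu_1>0$ or on queue~2 at rate $\mu_2>0$. The servers collaborate, meaning that their rates add whenever both attend to a nonempty queue~1. Cost accrues at rate $h_1(x_1)+h_2(x_2)$, where $x_i$ is the length of queue~$i$, and is discounted at rate $\rho>0$.

Multimodularity requires each second difference of the value function to dominate the mixed difference. To see why unequal rates are an obstacle, remove the arrivals, the dedicated server and the discounting, and let $h_i(x_i)=c_ix_i$ with $c_1\mu_1>c_2\mu_2>0$. Priority to queue~1 is then optimal, and
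\begin{equation*}
    v(x)=\frac{c_1x_1(x_1+1)}{2\mu_1}+\frac{c_2x_1x_2}{\mu_1}+\frac{c_2x_2(x_2+1)}{2\mu_2}.
\end{equation*}
The second difference in $x_2$ is $c_2/\mu_2$ and the mixed difference is $c_2/\mu_1$, so the requirement fails when $\mu_2>\mu_1$. However, a service attempt at queue~1 and a service attempt at queue~2 commute for all rates.

\section{General Formulation and Theory}\label{s:gen}

\subsection{Problem Formulation}

The state space is $\XX=\II^d$, where $\II$ is $\RR_+$ or $\ZZ_+$. We write $|x|=\sum_i|x_i|$. The symbols $\leq$ and $\vee$, and the word \emph{increasing}, refer to the usual coordinatewise order.

The coordinates are partitioned into two sets $A$ and $B$, one of which may be empty. This partition defines a second order,
\begin{equation*}
    x\preceq x' \iff x_i\leq x_i' \text{ for all } i\in A \text{ and } x_i\geq x_i' \text{ for all } i\in B .
\end{equation*}
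Let $\sqcup$ and $\sqcap$ be the join and meet of $\preceq$. A function $f\colon\XX\to\RR$ is \emph{isotone} if $x\preceq x'$ implies $f(x)\leq f(x')$. It is \emph{submodular} if
\begin{equation*}
    f(x\sqcup x')+f(x\sqcap x')\leq f(x)+f(x')\quad\text{for all }x,x'\in\XX .
\end{equation*}
Every additively separable function is submodular. A \emph{product map} is a map of the form $f(x)=(f_1(x_1),\dots,f_d(x_d))$ with each $f_i\colon\II\to\II$ increasing. Product maps preserve $\leq$, $\preceq$, $\sqcup$ and $\sqcap$.

A \emph{binary control problem} is specified by
\begin{itemize}
    \item random product maps $p$ and $q$, the effects of actions 1 and 2,
    \item a random product map $k$, the uncontrolled dynamics,
    \item action costs $r_1,r_2\colon\XX\to\RR_+$ and a holding cost $c\colon\XX\to\RR_+$, and
    \item a discount factor $\beta\in(0,1)$.
\end{itemize}
Random maps are jointly measurable in the state and the sample point, and fresh independent copies $p_t,q_t,k_t$ are drawn in each period. The controller observes $x_t$, picks $a_t\in\{1,2\}$ and pays $r_{a_t}(x_t)$. The state moves to $y_t=p_t(x_t)$ if $a_t=1$ and to $y_t=q_t(x_t)$ if $a_t=2$. The controller then pays $c(y_t)$, and the next state is $x_{t+1}=k_t(y_t)$. The value function is
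\begin{equation*}
    v^*(x)\coloneqq\inf\EE_x\sum_{t=0}^\infty\beta^t\bigl(r_{a_t}(x_t)+c(y_t)\bigr),
\end{equation*}
where the infimum is over all randomized, history-dependent policies.\footnote{\label{fn:ct}Continuous-time discounting is included. Suppose that a period has random length $\tau$, possibly correlated with $k$, and that the discount rate is $\rho$. Set $\beta=\EE\me^{-\rho\tau}$ and reweight the law of $k$ by the bounded density $\me^{-\rho\tau}/\beta$. This changes neither the cost of a policy nor the pathwise and moment conditions below.} A stationary policy $\sigma\colon\XX\to\{1,2\}$ is \emph{monotone} if
\begin{equation*}
    \sigma(x)=1 \text{ and } x\preceq x' \implies \sigma(x')=1 .
\end{equation*}
When $A=\{i\}$ and $B=\{j\}$, a monotone policy is given by a \emph{switching curve}. This is an increasing function $s\colon\II\to[-\infty,\infty]$ such that action~1 is taken when $x_j<s(x_i)$ and action~2 when $x_j>s(x_i)$.

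\begin{assumption}\label{a:growth}
There are $m\geq1$ and random variables $Z_p,Z_q,Z_k\geq0$ with finite $m$-th moments such that $|f(x)|\leq|x|+Z_f$ for all $x\in\XX$ and $f\in\{p,q,k\}$.
\end{assumption}

Let $\cF$ be the set of Borel functions $w\colon\XX\to\RR_+$ that are increasing, submodular and bounded by a multiple of $\nu(x)\coloneqq(1+|x|)^m$. The operators
\begin{equation*}
    Pw\coloneqq\EE[w\circ p],\qquad Qw\coloneqq\EE[w\circ q],\qquad Kw\coloneqq\EE[w\circ k]
\end{equation*}
map $\cF$ into itself and preserve isotonicity.

\subsection{The Advantage Recursion}

We split the Bellman operator into a minimization step and an expectation step, and iterate on functions of the post-decision state $y$.\footnote{For this factorization and its use with unbounded payoffs, see \citet{ma2021} and \citet{ma2022}.} Define
\begin{equation*}
    Mw\coloneqq\min\{r_1+Pw,\;r_2+Qw\}\quad\text{and}\quad Tw\coloneqq c+\beta KMw .
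\end{equation*}
With $r\coloneqq r_2-r_1$, the \emph{advantage} of action~1 under $w$ is
\begin{equation*}
    \Delta w\coloneqq r+Qw-Pw .
\end{equation*}

For product maps $f$ and $g$, write $f\sqsubseteq g$ if there are constants $b_i\in\II$ such that
\begin{equation*}
    g_i=f_i\vee b_i \text{ for all } i\in A \quad\text{and}\quad f_i=g_i\vee b_i \text{ for all } i\in B .
\end{equation*}
Thus the two maps agree in each coordinate except that one of them may have a higher floor. Taking $b_i=0$ covers the case $f_i=g_i$. Our main hypothesis is that the three maps commute up to such floors.

\begin{assumption}\label{a:comm}
All realizations of $p$, $q$ and $k$ satisfy
\begin{equation*}
    p\circ q\sqsubseteq q\circ p,\qquad p\circ k\sqsubseteq k\circ p,\qquad k\circ q\sqsubseteq q\circ k .
\end{equation*}
\end{assumption}

The last hypothesis concerns costs. It involves the function
\begin{equation*}
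    \iota\coloneqq r+Qc-Pc+\beta K(Qr_1-Pr_2),
\end{equation*}
which generalizes the first term of \eqref{eq:exrec}.

\begin{assumption}\label{a:cost}
The functions $r_1$, $r_2$ and $c$ belong to $\cF$, and $r$ and $\iota$ are isotone.
\end{assumption}

Let $\cG$ be the set of $w\in\cF$ for which $\Delta w$ is isotone.

\begin{theorem}\label{t:main}
If Assumptions~\ref{a:growth}--\ref{a:cost} hold, then
\begin{enumerate}
    \item $M\cG\subset\cF$ and $T\cG\subset\cG$,
    \item $T^n0$ increases pointwise to a fixed point $w^*\in\cG$ of $T$, and $v^*=Mw^*$, and
    \item the policy that takes action~1 exactly when $\Delta w^*(x)\geq0$ is optimal and monotone.
\end{enumerate}
\end{theorem}

Every iterate $T^n0$ lies in $\cG$, so the finite horizon problems also have monotone optimal decision rules.

\subsection{Sufficient Conditions}

Call the dynamics \emph{additive} if
\begin{equation}\label{eq:add}
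    p(x)=(x+\xi)^+,\qquad q(x)=(x+\eta)^+,\qquad k(y)=(y+\zeta)\vee\kappa
\end{equation}
for random vectors with
\begin{equation*}
    \xi\preceq0\preceq\eta\quad\text{and}\quad\kappa\geq0 .
\end{equation*}
The vectors are integer valued if $\II=\ZZ_+$. In words, action~1 drains buffers in $A$ and fills buffers in $B$, and action~2 does the reverse. Maps of the form $(y+\zeta)\vee\kappa$ are closed under composition, so $k$ can represent any sequence of arrivals and uncontrolled departures.

Call a function $h\colon\II\to\RR_+$ a \emph{standard cost} if it is increasing, convex and bounded by a multiple of $(1+u)^m$.

\begin{theorem}\label{t:add}
Additive dynamics satisfy Assumption~\ref{a:comm}. They satisfy Assumption~\ref{a:growth} if $|\xi^+|$, $|\eta^+|$, $|\zeta^+|$ and $|\kappa|$ have finite $m$-th moments. If, in addition, $r_1$ and $r_2$ are constant and $c(y)=\sum_ic_i(y_i)$ for standard costs $c_i$, then Assumption~\ref{a:cost} holds. In that case a monotone policy is optimal.
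\end{theorem}

\section{Applications}\label{s:app}

We now solve the problems of Section~\ref{s:ex}, and then give two examples with more than two buffers.

\subsection{Routing by Workload (Continued)}

\begin{theorem}\label{t:work}
In the model of Section~\ref{ss:work}, let $\ell_1,\ell_2$ be standard costs and let $S_1,S_2$ have finite $m$-th moments. There is an optimal policy that, if it chooses server~1 at $x$, also chooses server~1 at every $x'$ with $x_1'\leq x_1$ and $x_2'\geq x_2$.
\end{theorem}

\begin{proof}
Take $A=\{2\}$ and $B=\{1\}$. The dynamics are additive with $\xi=(S_1,0)$, $\eta=(0,S_2)$, $\zeta=(-\tau,-\tau)$ and $\kappa=0$. By Theorem~\ref{t:add}, Assumptions~\ref{a:growth} and \ref{a:comm} hold.

Each $g_a$ is a standard cost, so $r_1,r_2\in\cF$ and $r$ is isotone. Since $c=0$, $Qr_1=r_1$ and $Pr_2=r_2$, we have
\begin{equation*}
    \iota(x)=\hat g_2(x_2)-\hat g_1(x_1),\qquad \hat g_a(u)\coloneqq g_a(u)-\beta\,\EE g_a\bigl((u-\tau)^+\bigr).
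\end{equation*}
The function $u\mapsto g_a(u^+)$ is increasing and convex on $\RR$. Its increment over $[u-\tau,u'-\tau]$ therefore lies between zero and its increment over $[u,u']$. Hence $\hat g_a$ is increasing, $\iota$ is isotone and Theorem~\ref{t:main} applies.
\end{proof}

For linear costs we can take $m=1$, so the service times need only have finite means.

\subsection{Routing by Queue Length (Continued)}\label{ss:ifr2}

\begin{theorem}\label{t:ifr}
In the model of Section~\ref{ss:ifr}, let $h_1,h_2$ be standard costs and let $S_1,S_2$ be IFR. There is an optimal policy that, if it chooses server~1 at backlogs $x$, also chooses server~1 at every $x'$ with $x_1'\leq x_1$ and $x_2'\geq x_2$.
\end{theorem}

\begin{proof}
Take $A=\{2\}$, $B=\{1\}$, $p(x)=(x_1+1,x_2)$, $q(x)=(x_1,x_2+1)$ and $r_1=r_2=0$. We must represent the evolution between arrivals by a suitable random product map.

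Fix a server and drop its index. Place an infinite supply of fictitious jobs behind the real ones, so that $n$ can take any integer value and \eqref{eq:backlog} any real value. Let $Y_t(u)$ be the backlog of this extended system at time $t$, started from $u\in\RR$ and without arrivals. The true backlog is $Y_t(u)^+$, and the true number of jobs is $\lceil Y_t(u)\rceil^+$. Each path $t\mapsto Y_t(u)$ is decreasing, and $Y_t(u+1)$ has the law of $Y_t(u)+1$.

We claim that $Y_t(u)$ is stochastically increasing in $u$. By transitivity it suffices to treat $n-1\leq u<u'\leq n$ for an integer $n$. Let $H$ and $H'$ be the times at which the two systems reach backlog $n-1$, with $H=0$ if $u=n-1$. By the IFR property we can couple them so that $H\leq H'$, and we give both systems the same later service times. For $t<H$ both jobs in service age at the same rate, so $Y_t(u)\leq Y_t(u')$. For $H\leq t<H'$ we have $Y_t(u)\leq n-1<Y_t(u')$. For $t\geq H'$ we have $Y_t(u')=Y_{t-(H'-H)}(u)\geq Y_t(u)$. This proves the claim.

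Let $U$ be uniform on $(0,1)$ and let $G_t(u)\coloneqq\inf\{z:\PP(Y_t(u)\leq z)\geq U\}$. Then $G_t(u)$ has the law of $Y_t(u)$, is increasing in $u$, and satisfies $G_t(u)\leq u$ and $G_t(u+1)=G_t(u)+1$. Use independent uniforms for the two servers, independent also of $\tau$, and set $k_i(u)\coloneqq G_{i,\tau}(u)^+$. This random product map generates the correct transition law, and Assumption~\ref{a:growth} holds. Moreover,
\begin{equation*}
    k_i(u)+1=\bigl(G_{i,\tau}(u)+1\bigr)\vee1=k_i(u+1)\vee1 .
\end{equation*}
With $i=1$ this gives $p\circ k\sqsubseteq k\circ p$, and with $i=2$ it gives $k\circ q\sqsubseteq q\circ k$. Since $p$ and $q$ commute, Assumption~\ref{a:comm} holds.

The holding cost of one period is $c(y)=c_1(y_1)+c_2(y_2)$, where
\begin{equation*}
    c_i(u)=\EE\int_0^\tau\me^{-\rho t}\,h_i\bigl(\lceil G_{i,t}(u)\rceil^+\bigr)\diff t .
\end{equation*}
Thus $c\in\cF$. Because $n\mapsto h_i(n^+)$ is convex on $\ZZ$, the difference $c_i(u+1)-c_i(u)$ is increasing in $u$. Hence $\iota=Qc-Pc$ is isotone, and Theorem~\ref{t:main} applies by way of Footnote~\ref{fn:ct}.
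\end{proof}

\begin{remark}
With exponential service times, $w^*$ does not depend on elapsed service, and Theorem~\ref{t:ifr} gives the routing curve of \citet{hajek1984}. With identical servers and costs, symmetry gives $\Delta w^*(u,u)=0$, so it is optimal to choose the server with the smaller $x_i$. In Theorem~\ref{t:ifr} this is the rule of \citet{weber1978}, and in Theorem~\ref{t:work} it is least-work routing.
\end{remark}

\subsection{The N-Network (Continued)}\label{ss:n2}

\begin{theorem}\label{t:n}
In the model of Section~\ref{ss:n}, let $h_1,h_2$ be standard costs. For all arrival and service rates, there is an optimal policy that, if it assigns the flexible server to queue~1 at $x$, also does so at every $x'$ with $x_1'\geq x_1$ and $x_2'\leq x_2$.
\end{theorem}

\begin{proof}
Drive the flexible server by a Poisson clock of rate $\mu_1+\mu_2$. If the server is assigned to queue~$a$ when the clock ticks, it attempts to remove $J_a$ jobs, where $J_a$ is Bernoulli with mean $\mu_a/(\mu_1+\mu_2)$. The assignment matters only at ticks, so we let a period run from one tick to the next.

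Take $A=\{1\}$, $B=\{2\}$, $\xi=(-J_1,0)$ and $\eta=(0,-J_2)$. At time $t$ into a period, the state is $(y+\zeta_t)\vee\kappa_t$. Here $\zeta_t$ counts arrivals minus potential services of the dedicated server, and $\kappa_t\geq0$ is at most the vector of arrivals. The dynamics are therefore additive, and all moments are finite. The holding cost of a period is the sum of the functions
\begin{equation*}
    c_i(u)=\EE\int_0^\tau\me^{-\rho t}\,h_i\bigl((u+\zeta_{t,i})\vee\kappa_{t,i}\bigr)\diff t ,
\end{equation*}
where $\tau$ is the time to the next tick. These are standard costs, so Theorem~\ref{t:add} applies. Allowing the server to idle does not lower the value, because $w^*$ is increasing and hence $Pw^*\leq w^*$.
\end{proof}

The case $\mu_0=0$ is the problem of one server and two queues with convex costs and unequal rates.

\subsection{The Criss-Cross Network}\label{ss:cc}

In the network of \citet{harrisonwein1989}, buffers 1 and 2 receive Poisson arrivals at rates $\lambda_1,\lambda_2$ and share a server, which works on them at rates $\mu_1,\mu_2$. Jobs from buffer~1 then leave. Jobs from buffer~2 move to buffer~3, which has its own server of rate $\mu_3$. Let each buffer have a standard holding cost.

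Proceed as in Section~\ref{ss:n2} with $A=\{1,3\}$, $B=\{2\}$, $\xi=(-J_1,0,0)$ and $\eta=(0,-J_2,J_2)$. The only mismatch is that, under \eqref{eq:add}, action~2 can create a job in buffer~3 when $x_2=0$. In such a state $p(x)\leq x\leq q(x)$, so $\Delta w^*(x)\geq0$ and the policy of Theorem~\ref{t:main} takes action~1. Idling the shared server is again dominated by action~1, which amounts to idling when $x_1=0$. The policy is therefore feasible and optimal in the true network. If it serves buffer~2 at $x$, it also does so when $x_2$ is larger or when $x_1$ or $x_3$ is smaller.

\subsection{Two-Mode Switches}

Suppose that, in each time slot, a scheduler serves either all queues in $A$ or all queues in $B$. Examples are a two-phase traffic signal without switching losses and the $2\times2$ input-queued switch. The amounts of service are random and are learned after the decision, and a random vector of arrivals follows. These dynamics are additive. With standard holding costs and arrivals that have finite $m$-th moments, Theorem~\ref{t:add} gives a monotone optimal policy. This extends the switching curve theorem of \citet{lu2017} to any number of queues, random service amounts, dependence among the arrival streams and convex costs.

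\section{Extensions}\label{s:ext}

\subsection{Average Cost}

We now hold $p$, $q$, $k$, $r_1$, $r_2$ and $c$ fixed and evaluate a policy by
\begin{equation*}
    \limsup_{n\to\infty}\frac1n\,\EE_x\sum_{t=0}^{n-1}\bigl(r_{a_t}(x_t)+c(y_t)\bigr).
\end{equation*}
In the continuous-time models, $c$ is computed with $\rho=0$. For $\theta\in(0,1)$, let $\Pi\coloneqq(\theta P+(1-\theta)Q)K$ be the transition kernel of the policy that takes action~1 with probability $\theta$ in every state. We require one such policy to be stable.

\begin{assumption}\label{a:stab}
There are $\theta\in(0,1)$, a Borel function $L\colon\XX\to\RR_+$, a state $\bar x$ and a constant $b$ such that
\begin{enumerate*}
    \item\label{i:drift} $\Pi L\leq L-\nu+b\,\mathbf 1\{x\leq\bar x\}$ on $\XX$, and
    \item\label{i:reach} $\Pi^n(\bar x,\{0\})>0$ for some $n\geq1$.
\end{enumerate*}
\end{assumption}

\begin{theorem}\label{t:avg}
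Suppose that Assumptions~\ref{a:growth}, \ref{a:comm} and \ref{a:stab} hold, and that Assumption~\ref{a:cost} holds for every $\beta\in(0,1)$. Then there are a constant $\gamma$ and a Borel function $u\colon\XX\to\RR_+$ such that
\begin{equation*}
    \gamma+u=M(c+Ku)
\end{equation*}
and $\Delta(c+Ku)$ is finite and isotone. The monotone policy that takes action~1 exactly when $\Delta(c+Ku)\geq0$ has average cost $\gamma$ from every state, and no policy has lower average cost.
\end{theorem}

In our applications, Assumption~\ref{a:stab} follows from the usual load conditions.

\begin{corollary}\label{c:avg}
The monotone structure described in Section~\ref{s:app} is also optimal for average cost in the following cases.
\begin{enumerate}
    \item Either routing model, if $\tau$ has finite mean and unbounded support, $S_1$ and $S_2$ have finite moments of order $m+1$, and $1/\EE\tau<1/\EE S_1+1/\EE S_2$.
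    \item The N-network, if $(\lambda_1-\mu_0)^+/\mu_1+\lambda_2/\mu_2<1$.
    \item The criss-cross network, if $\lambda_1/\mu_1+\lambda_2/\mu_2<1$ and $\lambda_2<\mu_3$.
\end{enumerate}
\end{corollary}

In particular, take Poisson arrivals and two servers with any service time distributions of finite variance. At every load below capacity, mean response time is minimized by a switching curve in the workloads.

\subsection{Markov Environments}

Independence of the uncontrolled dynamics across periods is not essential. Let $z_t$ be an observed exogenous state with values in a standard Borel space, and let the holding cost be a Borel function $c(y_t,z_t)$. Let $D_t\in[0,1]$ be the discount factor between periods $t$ and $t+1$. Given the past, the triple $(k_t,D_t,z_{t+1})$ has a law that depends only on $z_t$, and $\EE_zD\leq\beta<1$ for all $z$. The maps $p_t$ and $q_t$ remain \textsc{iid} and independent of the environment. Set
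\begin{equation*}
    \iota(\cdot,z)\coloneqq r+(Q-P)c(\cdot,z)+\EE_z\bigl[D\,(Qr_1-Pr_2)\circ k\bigr].
\end{equation*}

\begin{theorem}\label{t:markov}
Suppose that Assumptions~\ref{a:growth}--\ref{a:cost} hold for each $z$, with moment and growth bounds that are uniform in $z$. Then there is an optimal policy $\sigma(x,z)$ such that $\sigma(\cdot,z)$ is monotone for every $z$.
\end{theorem}

For example, Theorems~\ref{t:work} and \ref{t:ifr} extend to arrivals from a Markov renewal process with finitely many observed states. There is then one switching curve for each state of that process.

\section{Conclusion}\label{s:conc}

Switching curves do not depend on convexity of the value function. It is enough that the two actions and the uncontrolled dynamics commute up to floors. This gives the structure of optimal routing to two unequal non-exponential servers, and of optimal scheduling in the collaborative N-network.

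The argument uses the fact that the controller always faces the same two actions. It does not cover routing to three or more servers, or dispatching when each job's size is known in advance. Nor does it cover the N-network without collaboration, or the slow server problem, in which unequal servers share one queue; see \citet{wang2026} for recent progress on the latter.

\section{Appendix: Proof of Main Results}\label{s:proofs}

We begin with three lemmas. The first is a special case of the preservation of submodularity under minimization \citep{topkis1978}.

\begin{lemma}\label{l:min}
If $F_1,F_2\in\cF$ and $F_2-F_1$ is isotone, then $\min\{F_1,F_2\}\in\cF$.
\end{lemma}

\begin{proof}
Only submodularity needs proof. Fix $x$ and $x'$. If the same index attains the minimum at both points, use the submodularity of that function. Otherwise we may suppose that $F_1$ attains it at $x$ and $F_2$ at $x'$. Then
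\begin{align*}
    F_1(x)+F_2(x')&=F_1(x)+F_1(x')+(F_2-F_1)(x')\\
    &\geq F_1(x\sqcup x')+F_1(x\sqcap x')+(F_2-F_1)(x\sqcap x')\\
    &=F_1(x\sqcup x')+F_2(x\sqcap x').
\end{align*}
The last expression is at least the sum of the minima at $x\sqcup x'$ and $x\sqcap x'$.
\end{proof}

The second lemma controls the boundary terms.

\begin{lemma}\label{l:floor}
If $v\in\cF$ and $f\sqsubseteq g$, then $v\circ f-v\circ g$ is isotone.
\end{lemma}

\begin{proof}
Fix a coordinate $i$. For $s\leq t$ in $\II$ and $z\in\XX$, let $\delta(s,t;z)$ be the increase in $v$ when coordinate $i$ moves from $s$ to $t$ and the other coordinates equal those of $z$. Since $v$ is increasing, $\delta$ is nonnegative and grows when the interval $[s,t]$ is enlarged. Since $v$ is submodular, $z\preceq z'$ implies
\begin{equation*}
    \delta(s,t;z)\geq\delta(s,t;z') \text{ if } i\in A,\qquad \delta(s,t;z)\leq\delta(s,t;z') \text{ if } i\in B .
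\end{equation*}

Let $x$ and $x'$ differ only in coordinate $i$, with $x_i<x_i'$. The increments of $v\circ f$ and $v\circ g$ from $x$ to $x'$ are
\begin{equation*}
    \delta_f\coloneqq\delta\bigl(f_i(x_i),f_i(x_i');f(x)\bigr)\quad\text{and}\quad
    \delta_g\coloneqq\delta\bigl(g_i(x_i),g_i(x_i');g(x)\bigr).
\end{equation*}
The relation $f\sqsubseteq g$ implies $f(x)\preceq g(x)$.

Suppose that $i\in A$, so that $g_i=f_i\vee b_i$. The interval $[g_i(x_i),g_i(x_i')]$ is then either a single point or a subset of $[f_i(x_i),f_i(x_i')]$. In both cases
\begin{equation*}
    \delta_g\leq\delta\bigl(g_i(x_i),g_i(x_i');f(x)\bigr)\leq\delta_f .
\end{equation*}
If $i\in B$, then $f_i=g_i\vee b_i$, and in the same way
\begin{equation*}
    \delta_f\leq\delta\bigl(f_i(x_i),f_i(x_i');g(x)\bigr)\leq\delta_g .
\end{equation*}
Thus $v\circ f-v\circ g$ is increasing in each coordinate of $A$ and decreasing in each coordinate of $B$.
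\end{proof}

\begin{lemma}\label{l:key}
Let Assumptions~\ref{a:growth} and \ref{a:comm} hold, and let $r_1,r_2\in\cF$. If $w\in\cG$ and $v=Mw$, then $v\in\cF$. Moreover, for every realization of $k$, the function
\begin{equation*}
    (Q-P)(v\circ k)-(Qr_1-Pr_2)\circ k
\end{equation*}
is isotone.
\end{lemma}

\begin{proof}
Lemma~\ref{l:min}, with $F_1=r_1+Pw$ and $F_2=r_2+Qw$, gives $v\in\cF$. Every function below is bounded in absolute value by a multiple of $\nu$, so all expectations are finite.

Write $\Delta$ for $\Delta w$. Apply $Q$ to the identity $v=r_1+Pw-\Delta^-$ and $P$ to the identity $v=r_2+Qw-\Delta^+$. Since $QPw=\EE[w\circ p\circ q]$ and $PQw=\EE[w\circ q\circ p]$, subtraction gives
\begin{equation}\label{eq:key1}
    (Q-P)v-(Qr_1-Pr_2)=P\Delta^+-Q\Delta^-+\EE[w\circ p\circ q-w\circ q\circ p].
\end{equation}
The functions $\Delta^+$ and $-\Delta^-$ are isotone because $\Delta$ is. The last term is isotone by Lemma~\ref{l:floor}, as $p\circ q\sqsubseteq q\circ p$. Hence the left side of \eqref{eq:key1} is isotone, and so is its composition with the product map $k$.

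Next, with $k$ fixed and expectations taken over $p$ and $q$,
\begin{multline*}
    (Q-P)(v\circ k)-\bigl((Q-P)v\bigr)\circ k\\
    =\EE[v\circ k\circ q-v\circ q\circ k]+\EE[v\circ p\circ k-v\circ k\circ p].
\end{multline*}
Both terms on the right are isotone by Lemma~\ref{l:floor} and Assumption~\ref{a:comm}. Adding this identity to \eqref{eq:key1} composed with $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $w\in\cG$ and $v=Mw$. By Lemma~\ref{l:key} we have $v\in\cF$, and hence $Tw=c+\beta Kv\in\cF$. Furthermore,
\begin{equation}\label{eq:rec}
    \Delta Tw=\iota+\beta\,\EE\bigl[(Q-P)(v\circ k)-(Qr_1-Pr_2)\circ k\bigr],
\end{equation}
where the expectation is over $k$. This function is isotone by Assumption~\ref{a:cost} and Lemma~\ref{l:key}, which proves claim~(1).

The remainder is the standard argument for nonnegative costs \citep{strauch1966}. Under any policy, $|x_t|$ and $|y_t|$ are at most $|x_0|$ plus a sum of $t+1$ copies of $Z_p+Z_q+Z_k$. The expected cost of period $t$ is therefore at most $C(1+t)^m\nu(x_0)$ for a constant $C$. It follows that $v^*$ is bounded by a multiple of $\nu$.

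Let $w_n=T^n0$. Since $\Delta0=r$ is isotone, every $w_n$ lies in $\cG$. The operator $T$ preserves order and $T0\geq0$, so $w_n$ increases in $n$. By backward induction, $Mw_n$ is the optimal value when only the action costs of periods $0,\dots,n$ and the holding costs of periods $0,\dots,n-1$ are counted. Hence $Mw_n\leq v^*$, and the $w_n$ are bounded by a common multiple of $\nu$. Let $w^*$ be their limit. Monotone convergence gives $Mw_n\uparrow Mw^*$, $Tw^*=w^*$ and $\Delta w_n\to\Delta w^*$. Thus $w^*\in\cG$ and $\bar v\coloneqq Mw^*\leq v^*$.

Let $\sigma$ be the policy in claim~(3). It is monotone because $\Delta w^*$ is isotone, and it attains the minimum in the equation $\bar v=M(c+\beta K\bar v)$. Iterating this equation under $\sigma$ gives
\begin{equation*}
    \bar v(x)=\EE_x\sum_{t=0}^{n-1}\beta^t\bigl(r_{a_t}(x_t)+c(y_t)\bigr)+\beta^n\,\EE_x\bar v(x_n).
\end{equation*}
As $\bar v\geq0$, the cost of $\sigma$ is at most $\bar v\leq v^*$. Hence $\sigma$ is optimal and $\bar v=v^*$.
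\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:add}]
Assumption~\ref{a:comm} is unchanged when $(p,A)$ and $(q,B)$ are exchanged, so it suffices to check a coordinate $i\in A$. Drop the index, so that $\xi\leq0\leq\eta$ and $\kappa\geq0$. For $u\in\II$,
\begin{align*}
    p(q(u))&=(u+\xi+\eta)\vee0, & q(p(u))&=(u+\xi+\eta)\vee\eta,\\
    p(k(u))&=(u+\xi+\zeta)\vee(\kappa+\xi)^+, & k(p(u))&=(u+\xi+\zeta)\vee(\zeta\vee\kappa),\\
    k(q(u))&=(u+\eta+\zeta)\vee\kappa, & q(k(u))&=(u+\eta+\zeta)\vee(\kappa+\eta).
\end{align*}
In each row the floor on the right is at least the floor on the left. This proves Assumption~\ref{a:comm}. Assumption~\ref{a:growth} holds with $Z_p=|\xi^+|$, $Z_q=|\eta^+|$ and $Z_k=|\zeta^+|+|\kappa|$.

Under the conditions on costs, $r_1,r_2,c\in\cF$ and $r$ is constant. Up to a constant,
\begin{equation*}
    \iota(x)=\sum_i\EE\bigl[c_i\bigl((x_i+\eta_i)^+\bigr)-c_i\bigl((x_i+\xi_i)^+\bigr)\bigr].
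\end{equation*}
Since $u\mapsto c_i(u^+)$ is convex, the $i$-th term is increasing in $x_i$ when $\eta_i\geq\xi_i$ and decreasing when $\eta_i\leq\xi_i$. These are the cases $i\in A$ and $i\in B$, so $\iota$ is isotone.
\end{proof}

For average cost we use the vanishing discount method, as in \citet{sennott1989} and \citet{schal1993}. Submodularity supplies the compactness that this method needs.

\begin{lemma}\label{l:helly}
Every pointwise bounded sequence $(u_n)$ in $\cF$ has a subsequence that converges at every point of $\XX$.
\end{lemma}

\begin{proof}
If $\II=\ZZ_+$, a diagonal argument suffices, so let $\II=\RR_+$. Fix an integer $N\geq1$ and a coordinate $i$. By submodularity, the increments of $u_n$ in coordinate $i$ within the box $[0,N]^d$ are largest along one edge of the box. This edge passes through the $\preceq$-least corner if $i\in A$ and through the $\preceq$-greatest corner if $i\in B$. Let $u_n^{i,N}\colon[0,N]\to\RR_+$ be the restriction of $u_n$ to that edge. Changing one coordinate at a time gives
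\begin{equation}\label{eq:edge}
    |u_n(x)-u_n(x')|\leq\sum_i\bigl|u_n^{i,N}(x_i)-u_n^{i,N}(x_i')\bigr|\quad\text{for }x,x'\in[0,N]^d .
\end{equation}
By Helly's selection theorem and a diagonal argument, we may assume that each sequence $(u_n^{i,N})$ converges pointwise to an increasing function $u^{i,N}$. Let $E$ be the countable set formed by the nonnegative rationals and all discontinuity points of these limits. We may also assume that $(u_n)$ converges on $E^d$.

Fix $x\in\XX$, $N>\max_ix_i$ and $\epsilon>0$. If $x_i\in E$, set $x_i'=x_i$. Otherwise $u^{i,N}$ is continuous at $x_i$, and we pick a rational $x_i'\in[0,N]$ with $|u^{i,N}(x_i)-u^{i,N}(x_i')|\leq\epsilon$. By \eqref{eq:edge}, $\limsup_n|u_n(x)-u_n(x')|\leq d\epsilon$. Since $u_n(x')$ converges and $\epsilon$ is arbitrary, $u_n(x)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:avg}]
Let $v_\beta$ be the value function for discount factor $\beta$, and put $u_\beta=v_\beta-v_\beta(0)$ and $\gamma_\beta=(1-\beta)v_\beta(0)\geq0$. By Theorem~\ref{t:main}, $u_\beta\in\cF$, the function $\Delta(c+\beta Ku_\beta)$ is isotone, and
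\begin{equation}\label{eq:rel}
    \gamma_\beta+u_\beta=M(c+\beta Ku_\beta).
\end{equation}
A minimum is at most an average, so for a constant $C_0$ independent of $\beta$,
\begin{equation}\label{eq:sub}
    \gamma_\beta+u_\beta\leq C_0\nu+\beta\Pi u_\beta .
\end{equation}

We first bound $u_\beta$ uniformly in $\beta$. Let $f=(u_\beta-u_\beta(\bar x)-C_0L)^+$. If $x\leq\bar x$, then $f(x)=0$ because $u_\beta$ is increasing. At every other state, \eqref{eq:sub} and Assumption~\ref{a:stab}\ref{i:drift} give
\begin{equation*}
    u_\beta\leq C_0\nu+\beta\Pi f+u_\beta(\bar x)+C_0\Pi L\leq\beta\Pi f+u_\beta(\bar x)+C_0L .
\end{equation*}
Hence $f\leq\beta\Pi f$ on $\XX$, and so $f\leq\beta^j\Pi^jv_\beta$ for all $j$. At each state $\Pi^jv_\beta$ grows at most polynomially in $j$. Therefore $f=0$, that is,
\begin{equation}\label{eq:ubd}
    u_\beta\leq u_\beta(\bar x)+C_0L .
\end{equation}
Let $\delta=\Pi^n(\bar x,\{0\})>0$. Iterate \eqref{eq:sub} $n$ times, and then use $u_\beta(0)=0$ and \eqref{eq:ubd}, to get
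\begin{equation*}
    u_\beta(\bar x)\leq C_0\sum_{j=0}^{n-1}\Pi^j\nu(\bar x)+(1-\delta)u_\beta(\bar x)+C_0\Pi^nL(\bar x).
\end{equation*}
Since $\Pi^nL\leq L+nb$, this bounds $u_\beta(\bar x)$ by a constant $C_1$ independent of $\beta$. Thus $0\leq u_\beta\leq C_1+C_0L$. Evaluating \eqref{eq:sub} at $x=0$ shows that $\gamma_\beta$ is bounded as well.

By Lemma~\ref{l:helly}, there is a sequence $\beta_j\uparrow1$ along which $\gamma_{\beta_j}\to\gamma$ and $u_{\beta_j}\to u$ pointwise. Since $\Pi L$ is finite and $0<\theta<1$, both $PKL$ and $QKL$ are finite. Dominated convergence in \eqref{eq:rel} now gives $\gamma+u=M(c+Ku)$. It also shows that $\Delta(c+Ku)$ is a finite limit of isotone functions, and hence isotone.

The stated policy attains the minimum in this equation. Under that policy, $n\gamma+u(x)$ equals the expected cost of the first $n$ periods plus $\EE_xu(x_n)$. As $u\geq0$, its average cost is at most $\gamma$. Conversely, the upper Ces\`aro limit of a nonnegative sequence is at least its upper Abel limit. The average cost of any policy is therefore at least $\limsup_{\beta\uparrow1}(1-\beta)v_\beta(x)\geq\gamma$.
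\end{proof}

To verify the drift condition we use a standard estimate for recursions of Lindley type.

\begin{lemma}\label{l:drift}
Let $x'$ have law $\Pi(x,\cdot)$. Suppose that for each $i$ there is a Borel function $\phi_i\colon\II\to\RR_+$ with $\sup_u u/(1+\phi_i(u))<\infty$ such that
\begin{equation*}
    \phi_i(x_i')\leq\max\{\phi_i(x_i)+W_i(x),\;V_i\}.
\end{equation*}
Suppose also that $V_i\geq0$, $\EE V_i^{m+1}<\infty$, the family $\{W_i(x)\}_{x\in\XX}$ is uniformly integrable, $\sup_x\EE(W_i(x)^+)^{m+1}<\infty$ and $\sup_x\EE W_i(x)<0$. Then Assumption~\ref{a:stab}\ref{i:drift} holds.
\end{lemma}

\begin{proof}
Replace $W_i(x)$ by its maximum with a large negative constant. By uniform integrability we may then assume that $\EE W_i(x)\leq-\delta<0$ and that $\EE|W_i(x)|^{m+1}$ is bounded in $x$. For $s\geq0$ and $t\in\RR$, Taylor's theorem gives
\begin{equation*}
    \bigl((s+t)^+\bigr)^{m+1}\leq s^{m+1}+(m+1)s^mt+C\bigl(s^{m-1}t^2+|t|^{m+1}\bigr).
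\end{equation*}
Taking expectations and absorbing the lower order terms, we find a constant $b_0$ with
\begin{equation*}
    \EE\phi_i(x_i')^{m+1}\leq\phi_i(x_i)^{m+1}-\delta\phi_i(x_i)^m+b_0 .
\end{equation*}
Hence a sufficiently large multiple $L$ of $\sum_i\phi_i(x_i)^{m+1}$ satisfies $\Pi L\leq L-2\nu+b$ for some $b$. It remains to choose $\bar x$ so large that $\nu(x)\geq b$ whenever $x\leq\bar x$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:avg}]
The verification of Assumptions~\ref{a:growth}--\ref{a:cost} in Section~\ref{s:app} is valid for $\rho=0$ and every $\beta$, because periods have finite mean length. Assumption~\ref{a:stab}\ref{i:reach} holds for every $\bar x$. Indeed, in the routing models one long interarrival time empties the system. In the two networks there is positive probability that no job arrives until all present jobs have left. It remains to choose $\theta$ and apply Lemma~\ref{l:drift}.

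For additive dynamics, let $\chi$ equal $\xi$ with probability $\theta$ and $\eta$ otherwise. Then
\begin{equation*}
    x_i'=\max\{x_i+\chi_i+\zeta_i,\;\zeta_i\vee\kappa_i\},
\end{equation*}
so the lemma applies with $\phi_i(u)=u$ provided that $\EE(\chi_i+\zeta_i)<0$ for all $i$. In the workload model this condition reads
\begin{equation}\label{eq:load}
    \theta\,\EE S_1<\EE\tau\quad\text{and}\quad(1-\theta)\,\EE S_2<\EE\tau ,
\end{equation}
and it holds for $\theta=\EE S_2/(\EE S_1+\EE S_2)$. In the N-network it reads $\lambda_1<\mu_0+\theta\mu_1$ and $\lambda_2<(1-\theta)\mu_2$. In the criss-cross network it reads $\lambda_1<\theta\mu_1$ and $\lambda_2<(1-\theta)\mu_2<\mu_3$. In both networks it holds when $1-\theta$ is slightly larger than $\lambda_2/\mu_2$. The lower bound in Theorem~\ref{t:avg} also covers policies that idle, since idling does not lower $v_\beta$. In the criss-cross network the limiting advantage is nonnegative when $x_2=0$, so the resulting policy is feasible.

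Finally, consider the IFR model with $\theta$ as in \eqref{eq:load}. Fix a server, drop its index and use the notation of Section~\ref{ss:ifr2}. Let $\bar s(\alpha)=\EE[S-\alpha\mid S>\alpha]$, which lies in $(0,\EE S]$ by the IFR property. For $u=n-\psi(\alpha)\in\RR$, set
\begin{equation*}
    \phi(u)\coloneqq(n-1)\,\EE S+\bar s(\alpha).
\end{equation*}
Then $\phi(u^+)=\phi(u)^+$, $\phi(u+1)=\phi(u)+\EE S$ and $u\leq1+\phi(u)/\EE S$. Let $N_t$ be the number of completions of the extended system by time $t$, and let $\alpha_t$ be its elapsed service at time $t$. Wald's identity, applied to the first completion after $t$, gives $t+\EE\bar s(\alpha_t)=\bar s(\alpha)+\EE S\cdot\EE N_t$. Equivalently,
\begin{equation*}
    \EE\phi(Y_t(u))=\phi(u)-t .
\end{equation*}
Let $J$ be the indicator that the arriving job is sent to this server, and put $W(u)=\phi(Y_\tau(u+J))-\phi(u)$. The next backlog $u'$ satisfies $\phi(u')=\max\{\phi(u)+W(u),0\}$. We have $\EE W(u)=\EE J\cdot\EE S-\EE\tau<0$ and $-(N_\tau+1)\EE S\leq W(u)\leq\EE S$. For every starting point, $N_\tau$ is stochastically at most one plus the number of renewals by time $\tau$ of an ordinary renewal process with increments $S$. This bound is integrable because $\EE\tau<\infty$. The family $\{W(u)\}$ is therefore uniformly integrable, and Lemma~\ref{l:drift} applies.
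\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:markov}]
For a function $w(y,z)$, put $v(\cdot,z)=Mw(\cdot,z)$ and
\begin{equation*}
    Tw(\cdot,z)\coloneqq c(\cdot,z)+\EE_z\bigl[D\,v(\cdot,z')\circ k\bigr].
\end{equation*}
Suppose that $w(\cdot,z)\in\cG$ for all $z$, with a growth bound uniform in $z$. Then $Tw(\cdot,z)\in\cF$, again with a uniform bound, and \eqref{eq:rec} becomes
\begin{equation*}
    \Delta Tw(\cdot,z)=\iota(\cdot,z)+\EE_z\Bigl[D\bigl\{(Q-P)\bigl(v(\cdot,z')\circ k\bigr)-(Qr_1-Pr_2)\circ k\bigr\}\Bigr].
\end{equation*}
By Lemma~\ref{l:key}, the expression in braces is isotone for each realization of $(k,z')$. Hence $Tw(\cdot,z)\in\cG$ for all $z$.

Since $D\leq1$ and $\EE_zD\leq\beta$, the uniform moment bounds show that the expected discounted cost of period $t$ is at most $C(1+t)^m\beta^{t-1}\nu(x_0)$ under any policy. The remainder of the proof of Theorem~\ref{t:main} now applies with state $(x,z)$.
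\end{proof}

\end{document}
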